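\documentclass[10pt,reqno]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\nexpl}{NEL}
\DeclareMathOperator{\nexpd}{ONED}
\DeclareMathOperator{\HJ}{HJ}

\title[Periodic decompositions and nonexpansive directions]{A short proof of Colle's theorem on periodic decompositions and one-sided nonexpansive directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Szabados conjectured that the nonexpansive lines of a configuration that is not fully periodic are the period directions of the summands in a minimal periodic decomposition. Colle proved this, and also that both orientations of each such line are one-sided nonexpansive, under two assumptions: the configuration has low convex complexity, and the non-periodic points of its orbit closure share the same order. We give a short, self-contained proof that needs neither assumption. In particular, Szabados's conjecture holds in general. The proof consists of a lemma on one-dimensional sequences and one colouring argument.
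\end{abstract}

\maketitle

\section{Introduction and preliminaries}

\subsection{Periodicity and complexity}

We write $\N=\{1,2,\ldots\}$, $[m]=\{1,\ldots,m\}$ and $\Z_q=\Z/q\Z$, and $\A$ always denotes a finite subset of $\Z$. A \emph{configuration} is a map $g\mapsto\eta_g$ from $\Z^2$ to $\Z$ or to some $\Z_q$. Its translates are given by $(T^u\eta)_g=\eta_{g+u}$, for $u\in\Z^2$. A \emph{period} of $\eta$ is a vector $h\neq0$ with $T^h\eta=\eta$. We call $\eta$ \emph{periodic} if it has a period and \emph{fully periodic} if it has two linearly independent ones.

A configuration $\eta\in\A^{\Z^2}$ has \emph{low complexity} if, for some non-empty finite $\mathcal{S}\subset\Z^2$, there are at most $|\mathcal{S}|$ distinct restrictions $(T^u\eta)|_{\mathcal{S}}$. It has \emph{low convex complexity} if $\mathcal{S}$ can be chosen to be the set of lattice points of a convex subset of $\R^2$. Interest in these conditions comes from Nivat's conjecture \cite{Nivat}, a planar analogue of the Morse--Hedlund Theorem, according to which low complexity for a rectangle forces periodicity. That conjecture is neither used nor proved here.

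\subsection{Expansiveness and one-sided expansiveness}

Suppose that $\eta$ takes finitely many values. The closure $X_\eta$ of its set of translates is then compact in the product topology. A line $\ell\subset\R^2$ through the origin is \emph{expansive}, in the sense of Boyle and Lind \cite{BL}, if for some $t>0$ every point of $X_\eta$ is determined by its values at the sites within distance $t$ of $\ell$. The remaining lines through the origin are \emph{nonexpansive} and form the set $\nexpl(\eta)$.

Denote the two orientations of $\ell$ by $\pmb{\ell}$ and $-\pmb{\ell}$, and let $\mathcal{H}(\pmb{\ell})$ be the set of lattice points on $\ell$ or to the left of $\pmb{\ell}$. Following Cyr and Kra \cite{CK}, we call $\pmb{\ell}$ a \emph{one-sided nonexpansive direction}, and write $\pmb{\ell}\in\nexpd(\eta)$, if two distinct points of $X_\eta$ agree on $\mathcal{H}(\pmb{\ell})$.

In general one orientation of a line may belong to $\nexpd(\eta)$ while the other does not. Colle and Garibaldi \cite{CG20} showed that this cannot happen when $\eta$ is periodic. Kari and Moutot \cite{KM} showed that, when $\eta$ has a non-trivial annihilator, the asymmetry can be removed by replacing $\eta$ with a suitable point of $X_\eta$.

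\subsection{The algebraic viewpoint}

An integer configuration has a \emph{non-trivial annihilator} if its translates satisfy a non-trivial linear relation over $\Z$.

\begin{theorem}[Kari and Szabados \cite{KS}]\label{thm:KS}
If $\eta\in\A^{\Z^2}$ has low complexity, then it has a non-trivial annihilator. If it has a non-trivial annihilator, then $\eta=\eta_1+\cdots+\eta_m$ for some periodic configurations $\eta_i\colon\Z^2\to\Z$.
\end{theorem}

The summands may be unbounded. Such an expression is a \emph{$\Z$-periodic decomposition} of $\eta$. It is \emph{$\Z$-minimal} when $m$ is as small as possible, and this least $m$ is the \emph{order} of $\eta$.

\begin{conjecture}[Szabados \cite{Sz}]\label{conj:Sz}
Suppose that $\eta\in\A^{\Z^2}$ is not fully periodic and has the $\Z$-minimal periodic decomposition $\eta=\eta_1+\cdots+\eta_m$. Then $\nexpl(\eta)$ is the set of lines through the origin that contain a period of some $\eta_i$.
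\end{conjecture}

Our starting point is the main theorem of \cite{C1}.

\begin{theorem}[Colle \cite{C1}]\label{thm:Colle}
Suppose that $\eta\in\A^{\Z^2}$ has low convex complexity and is not fully periodic, and that the non-periodic points of $X_\eta$ all have the same order. Then
\begin{enumerate}[(i)]
\item Conjecture~\ref{conj:Sz} holds for $\eta$;
\item a line $\ell$ belongs to $\nexpl(\eta)$ if and only if $-\pmb{\ell},\pmb{\ell}\in\nexpd(\eta)$.
\end{enumerate}
\end{theorem}

The proof in \cite{C1} constructs unbounded convex regions on which a point of $X_\eta$ is fully periodic, and passes from each period direction to the next by a case analysis. It relies on the theorems of Morse--Hedlund, Boyle--Lind and Kari--Moutot, on the generating sets of Cyr and Kra, and on the structure of the ideal of annihilators.

Colle \cite{C2} later proved Conjecture~\ref{conj:Sz} when $X_x$ contains a periodic configuration for every $x\in X_\eta$. Combined with results of \cite{C1}, this gives (i) without the assumption on orders. As noted in \cite{C2}, the case $m=2$ of the conjecture follows from work of Franks and Kra \cite{FK}. The methods of \cite{C1,C2} have recently been applied in \cite{CG26} to Nivat's conjecture for rectangles with a side of length four.

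\subsection{Our contributions}

We prove the following stronger statement, which to our knowledge is new.

\begin{theorem}\label{thm:main}
Suppose that $\eta\in\A^{\Z^2}$ is not fully periodic and has the $\Z$-minimal periodic decomposition $\eta=\eta_1+\cdots+\eta_m$. For a line $\ell$ through the origin, the following are equivalent:
\begin{enumerate}[(a)]
\item $\ell$ contains a period of some $\eta_i$;
\item both orientations of $\ell$ belong to $\nexpd(\eta)$;
\item at least one orientation of $\ell$ belongs to $\nexpd(\eta)$;
\item $\ell\in\nexpl(\eta)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:Colle}]
By Theorem~\ref{thm:KS}, $\eta$ has a periodic decomposition, and so a minimal one. Item (i) is the equivalence of (a) and (d), and item (ii) is the equivalence of (b) and (d).
\end{proof}

In the same way we obtain a statement that contains the other theorem of \cite{C1} and shows that, in the result of Kari and Moutot, $\eta$ need not be replaced.

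\begin{corollary}
If $\eta\in\A^{\Z^2}$ has a non-trivial annihilator and is not fully periodic, then $\nexpd(\eta)$ is non-empty and invariant under reversal of orientation.
\end{corollary}

The substance of Theorem~\ref{thm:main} is that (a) implies (b). We look for two translates of $\eta$ that agree on a large part of a half plane and differ just outside it. Modulo a large integer, the summand $\eta_1$ is a non-periodic sequence of strips parallel to its period $h$. For this summand alone the problem is one-dimensional, and we find displacements across the strips all of whose finite sums solve it. For every other summand, a displacement across the strips has the same effect as a displacement along $h$. The Hales--Jewett Theorem then selects a finite sum that none of these summands detects.

Section~\ref{sec:background} collects known facts, each with its proof, and Section~\ref{sec:proof} contains the new argument. The proof of Theorem~\ref{thm:main} thus quotes nothing beyond compactness and the existence of minimal subsystems. Theorem~\ref{thm:KS} serves only to provide a decomposition to start from.

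\section{Background}\label{sec:background}

\subsection{Periodic decompositions}

Let $\Delta_h\eta:=T^h\eta-\eta$. The operators $\Delta_h$ commute, so $\Delta_{h_1}\cdots\Delta_{h_m}$ vanishes on any sum of configurations with periods $h_1,\ldots,h_m$. The first lemma is the easy half of Conjecture~\ref{conj:Sz}.

\begin{lemma}[Szabados \cite{Sz}]\label{lem:easy}
Let $\eta\in\A^{\Z^2}$ be a sum of configurations with periods $h_1,\ldots,h_m$. A line $\ell$ through the origin that contains no $h_i$ is expansive.
\end{lemma}

\begin{proof}
Let $\lambda$ be the signed distance to $\ell$. Changing signs, assume $\lambda(h_i)>0$ for all $i$, and put $\delta=\min_i\lambda(h_i)$ and $t=\sum_i\lambda(h_i)$. The identity $\Delta_{h_1}\cdots\Delta_{h_m}x=0$ holds for all $x\in X_\eta$. It expresses $x_g$ through values at sites $g'$ with $\delta\leq\lambda(g'-g)\leq t$, and also through values at sites $g'$ with $\delta\leq\lambda(g-g')\leq t$. Hence, for $r\geq t$, the values of $x$ on $\{|\lambda|\leq r\}$ determine those on $\{|\lambda|\leq r+\delta\}$. By induction, the values on $\{|\lambda|\leq t\}$ determine $x$.
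\end{proof}

\begin{lemma}[Kari and Szabados \cite{KS}]\label{lem:integrate}
Let $h_1,\ldots,h_m\in\Z^2\setminus\{0\}$ be pairwise non-collinear. If $\eta\colon\Z^2\to\Z$ satisfies $\Delta_{h_1}\cdots\Delta_{h_m}\eta=0$, then $\eta$ is a sum of $m$ integer configurations with periods $h_1,\ldots,h_m$.
\end{lemma}

\begin{proof}
The case $m=1$ is clear. By induction, $\Delta_{h_m}\eta=\sum_{i<m}\vartheta_i$, where $\vartheta_i$ has period $h_i$. The multiples of $h_m$ act freely on $\Z^2/\Z h_i$. Summing $\vartheta_i$ along each orbit from a chosen base point therefore gives $\eta_i$ of period $h_i$ with $\Delta_{h_m}\eta_i=\vartheta_i$. The remainder $\eta-\sum_{i<m}\eta_i$ has period $h_m$.
\end{proof}

Minimality enters only through the next lemma. The reduction modulo a large integer comes from the proof of \cite[Theorem~1.5]{C2}, and the use of boundedness from \cite{KS}.

\begin{lemma}\label{lem:mod}
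In the setting of Theorem~\ref{thm:main}, let $h_i$ be any period of $\eta_i$. Then $h_1,\ldots,h_m$ are pairwise non-collinear and, for all large $q$, the reduction $\bar\eta_1$ of $\eta_1$ modulo $q$ is not fully periodic.
\end{lemma}

\begin{proof}
Two summands with collinear periods could be merged, which gives the first assertion. Let $\Psi=\Delta_{h_2}\cdots\Delta_{h_m}$, an empty product being the identity. The configuration $\Psi\eta_1=\Psi\eta$ takes finitely many values, and we claim that it is not fully periodic.

For $m=1$ this is the hypothesis. Suppose that $m\geq2$ and that $\Psi\eta$ is fully periodic, so that it has a period $h'=kh_2$ with $k\in\N$. Put $\vartheta=\Delta_{h_3}\cdots\Delta_{h_m}\eta$. Then $\Delta_{h'}\Delta_{h_2}\vartheta=0$, and so $\Delta_{h'}^2\vartheta=0$, because $\Delta_{h'}=\sum_{j=0}^{k-1}T^{jh_2}\Delta_{h_2}$. Thus $\vartheta$ is affine on each progression $g+\Z h'$. Being bounded, it is constant there, that is, $\Delta_{h'}\Delta_{h_3}\cdots\Delta_{h_m}\eta=0$. Lemma~\ref{lem:integrate} now decomposes $\eta$ into $m-1$ periodic summands, a contradiction.

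For large $q$, reduction is injective on the values of $\Psi\eta_1$. Hence $\Psi\bar\eta_1$ is not fully periodic, and neither is $\bar\eta_1$.
\end{proof}

\subsection{Colourings}

A \emph{root} over $[m]$ is a word $\rho$ in the letters $[m]\cup\{*\}$ in which $*$ occurs. For $a\in[m]$, the word $\rho(a)$ is obtained by replacing each $*$ with $a$. We recall a classical theorem together with its standard proof.

\begin{theorem}[Hales and Jewett \cite{HJ}]\label{thm:HJ}
For all $m,r\in\N$ there is $K=\HJ(m,r)\in\N$ such that, for every colouring $\chi$ of $[m]^K$ with at most $r$ colours, some root $\rho$ of length $K$ satisfies $\chi(\rho(1))=\cdots=\chi(\rho(m))$.
\end{theorem}

\begin{proof}
We use induction on $m$, the case $m=1$ being trivial. Define $K_1,\ldots,K_r$ in turn by $K_j=\HJ(m-1,r^{e_j})$, where $e_j=m^{K_1+\cdots+K_{j-1}+r-j}$, and let $K=K_1+\cdots+K_r$. Given $\chi$, we choose roots $\rho_r,\ldots,\rho_1$ in this order. To choose $\rho_j$, colour each $z\in[m-1]^{K_j}$ by the function
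\[
(w,a_{j+1},\ldots,a_r)\longmapsto\chi\big(w\,z\,\rho_{j+1}(a_{j+1})\cdots\rho_r(a_r)\big)
\]
on $[m]^{K_1+\cdots+K_{j-1}}\times[m]^{r-j}$. There are at most $r^{e_j}$ such functions, so there is a root $\rho_j$ of length $K_j$ for which $\rho_j(1),\ldots,\rho_j(m-1)$ have the same colour.

Consequently $f(a_1\cdots a_r):=\chi(\rho_1(a_1)\cdots\rho_r(a_r))$ does not change when a letter $a_j<m$ is replaced with another letter smaller than $m$. Two of the $r+1$ words $1^jm^{r-j}$, $0\leq j\leq r$, have the same value of $f$, say those with indices $j<k$. Then $f(1^ja^{k-j}m^{r-k})$ is independent of $a\in[m]$, and we may take $\rho=\rho_1(1)\cdots\rho_j(1)\,\rho_{j+1}\cdots\rho_k\,\rho_{k+1}(m)\cdots\rho_r(m)$.
\end{proof}

\section{Preliminaries and proof of Theorem~\ref{thm:main}}\label{sec:proof}

We begin with the one-dimensional problem. The second half of the proof is the familiar construction of finite sums from a recurrent point, due to Furstenberg and Weiss \cite{FW}.

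\begin{lemma}\label{lem:seq}
Let $\xi=(\xi_t)_{t\in\Z}$ be a non-periodic sequence over a finite alphabet and let $N,K\in\N$. There exist $s\in\Z$ and $n_1,\ldots,n_K\in\N$ such that, for every non-empty $I\subset[K]$, the sum $n=\sum_{j\in I}n_j$ satisfies
\begin{equation}\label{eq:seq}
\xi_{s+n}\neq\xi_s\qquad\text{and}\qquad\xi_{s+n+t}=\xi_{s+t}\quad(1\leq t\leq N).
\end{equation}
\end{lemma}

\begin{proof}
Let $Y$ be the orbit closure of $\xi$ under the shift $\sigma$. Among the non-empty, closed, invariant sets of accumulation points of $(\sigma^j\xi)_{j\geq0}$, choose a minimal one, $M$. Every finite block of a point $\zeta\in M$ occurs arbitrarily far to the right in $\xi$ and, by minimality, also in $\zeta$.

We claim that there are $y\in Y$ and $\zeta\in M$ with
\begin{equation}\label{eq:branch}
y_0\neq\zeta_0\qquad\text{and}\qquad y_t=\zeta_t\quad(t\geq1).
\end{equation}
If not, compactness gives $L\in\N$ such that a point of $Y$ and a point of $M$ that agree on $[1,L]$ also agree at $0$, and hence, by shifting, on $(-\infty,L]$. Fix $\zeta\in M$ and $p\in\N$ such that $\sigma^p\zeta$ agrees with $\zeta$ on $[1,L]$. Then $\zeta_{t+p}=\zeta_t$ for all $t\leq L$. For arbitrarily large $j$, the point $\sigma^j\xi$ agrees with $\zeta$ on $[1,L]$, and so on $(-\infty,L]$. It follows that $\xi$ has period $p$, a contradiction.

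Take $y$ and $\zeta$ as in \eqref{eq:branch}. Choose $n_1,\ldots,n_K\in\N$ in turn so that $\sigma^{n_j}\zeta$ agrees with $\zeta$ on $[0,N+n_1+\cdots+n_{j-1}]$, and choose $s$ so that $\sigma^s\xi$ agrees with $y$ on $[0,N+n_1+\cdots+n_K]$. Let $n=\sum_{j\in I}n_j$ and $0\leq t\leq N$. Removing the terms of $n$ one at a time, largest index first, shows that $\zeta_{n+t}=\zeta_t$. Since $n+t\geq1$, we get
\[
\xi_{s+n+t}=y_{n+t}=\zeta_{n+t}=\zeta_t,\qquad\text{while}\qquad\xi_{s+t}=y_t.
\]
Thus \eqref{eq:seq} follows from \eqref{eq:branch}.
\end{proof}

The colouring in the next proof is the one commonly used to derive the IP van der Waerden Theorem from Theorem~\ref{thm:HJ} (see \cite[Section~5.3]{BR}).

\begin{proposition}\label{prop:key}
Let $\theta=\theta_1+\cdots+\theta_m$, where $\theta_i\colon\Z^2\to\Z_q$ has period $h_i$ and $h_1,\ldots,h_m$ are pairwise non-collinear. If $\theta_1$ is not fully periodic, then both orientations of the line $\ell=\R h_1$ belong to $\nexpd(\theta)$.
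\end{proposition}

\begin{proof}
Fix either orientation $\pmb{\ell}$ and write $h=h_1$. The lattices $\Z h+\Z h_i$, for $i\geq2$, have finite index in $\Z^2$, so some $v\in\mathcal{H}(\pmb{\ell})\setminus\ell$ lies in all of them. Choose integers $c_i$ with $v\in c_ih+\Z h_i$ for $i\geq2$, and put $c_1=0$. Then
\begin{equation}\label{eq:trade}
T^{nv}\theta_i=T^{c_inh}\theta_i\qquad(n\in\Z,\ 2\leq i\leq m).
\end{equation}

Let $D=\{\alpha h+\beta v:0\leq\alpha<1,\ -1\leq\beta<0\}\cap\Z^2$. The cells $D+kh+tv$, with $k,t\in\Z$, partition $\Z^2$, and those with $t\geq1$ partition $\mathcal{H}(\pmb{\ell})$. On the cell $D+kh+tv$, the configuration $\theta_1$ shows the pattern
\[
\xi_t:=(T^{tv}\theta_1)|_D.
\]
The sequence $\xi$ has a finite alphabet. It is non-periodic, since $\theta_1$ is not fully periodic.

Fix $N\in\N$. Let $B_N$ be the union of the cells with $|k|\leq N$ and $1\leq t\leq N$, and put $W=B_N\cup D$. Apply Lemma~\ref{lem:seq} with $K=\HJ(m,q^{(m-1)|W|})$ to obtain $s$ and $n_1,\ldots,n_K$. To a word $w\in[m]^K$ assign the position and the colour
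\[
u(w):=sv+\Big(\sum_{j=1}^Kc_{w_j}n_j\Big)h,\qquad
\chi(w):=\Big((T^{u(w)}\theta_i)|_W\Big)_{2\leq i\leq m}.
\]
Theorem~\ref{thm:HJ} gives a root $\rho$ with $\chi(\rho(1))=\cdots=\chi(\rho(m))$. Put $u=u(\rho(1))$, and let $n$ be the sum of the $n_j$ over the places $j$ where $\rho$ has a $*$. Since $c_1=0$, we have $u(\rho(i))=u+c_inh$.

We compare $T^u\theta$ with $T^{u+nv}\theta$, one summand at a time. For $i\geq2$, equation \eqref{eq:trade} and the equality $\chi(\rho(i))=\chi(\rho(1))$ give
\[
(T^{u+nv}\theta_i)|_W=(T^{u(\rho(i))}\theta_i)|_W=(T^u\theta_i)|_W.
\]
For $i=1$, we have $u\in sv+\Z h$, so on the cell $D+kh+tv$ the configurations $T^u\theta_1$ and $T^{u+nv}\theta_1$ show $\xi_{s+t}$ and $\xi_{s+n+t}$, respectively. By \eqref{eq:seq}, they agree on $B_N$ and differ somewhere on $D$. Adding the summands, we find that $T^u\theta$ and $T^{u+nv}\theta$ agree on $B_N$ and differ somewhere on $D$.

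As $N\to\infty$, the sets $B_N$ increase to $\mathcal{H}(\pmb{\ell})$, while the finite set $D$ stays fixed. A subsequence of these pairs therefore converges to a pair of distinct points of $X_\theta$ that agree on $\mathcal{H}(\pmb{\ell})$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Assume (a). After renumbering, $\ell$ contains a period $h_1$ of $\eta_1$. Choose periods $h_i$ of the other summands, and take $q$ so large that Lemma~\ref{lem:mod} applies and reduction modulo $q$ is injective on $\A$. Proposition~\ref{prop:key}, applied to $\bar\eta=\bar\eta_1+\cdots+\bar\eta_m$, gives $-\pmb{\ell},\pmb{\ell}\in\nexpd(\bar\eta)$. Since $\bar\eta$ is just $\eta$ with its letters renamed, (b) follows.

Clearly (b) implies (c). If distinct $x,y\in X_\eta$ agree on $\mathcal{H}(\pmb{\ell})$, then, for $u$ deep enough in $\mathcal{H}(\pmb{\ell})$, the distinct points $T^ux$ and $T^uy$ agree within any prescribed distance of $\ell$. So (c) implies (d). Finally, (d) implies (a) by Lemma~\ref{lem:easy}.\hfill$\Box$

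\medskip

We close by explaining why a colouring theorem appears.

\begin{remark}\upshape
Conjecture~\ref{conj:Sz} itself implies van der Waerden's Theorem. Suppose that $\chi\colon\Z\to\{0,\ldots,r-1\}$ had no monochromatic arithmetic progression with $k$ distinct terms. Let $\epsilon$ be the indicator of $\Z\times\{0\}$, and consider the sum of periodic configurations
\[
\eta_{(i,j)}=\epsilon_{(i,j)}+2\sum_{e=0}^{k-1}r^e\chi(i+ej).
\]
Each letter encodes one bit and $k$ digits. The $e$-th digit is invariant under $(-e,1)$, and the bit is $1$ exactly when all the digits are equal. These properties pass to $X_\eta$, so one row determines each of its points, and the horizontal axis is expansive.

On the other hand, $\eta$ is not fully periodic, and each of its periodic decompositions has a summand with a horizontal period. Otherwise a product of operators $\Delta_h$ with non-horizontal $h$ would vanish on $\eta$ and on all the digits, hence on $\epsilon$. This is impossible, since such operators never annihilate a non-zero configuration supported on finitely many rows. So $\eta$ would contradict the conjecture.
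\end{remark}

\begin{thebibliography}{99}

\bibitem{BR} V. Bergelson and F. K. Richter, \emph{Van der Waerden's theorem on arithmetic progressions -- a survey of some historical and modern developments}, arXiv:2603.25922.

\bibitem{BL} M. Boyle and D. Lind, \emph{Expansive subdynamics}, Trans. Amer. Math. Soc. \textbf{349} (1997), 55--102.

\bibitem{C1} C. F. Colle, \emph{On periodic decompositions, one-sided nonexpansive directions and Nivat's conjecture}, arXiv:1909.08195.

\bibitem{C2} C. F. Colle, \emph{On periodic decompositions and nonexpansive lines}, arXiv:2204.06658.

\bibitem{CG20} C. F. Colle and E. Garibaldi, \emph{An alphabetical approach to Nivat's conjecture}, arXiv:1904.04897.

\bibitem{CG26} C. F. Colle and E. Garibaldi, \emph{A modular structure theorem for minimal periodic decompositions and periodicity of configurations with $P_\eta(4,n)\leq4n$}, arXiv:2606.10193.

\bibitem{CK} V. Cyr and B. Kra, \emph{Nonexpansive $\Z^2$-subdynamics and Nivat's conjecture}, Trans. Amer. Math. Soc. \textbf{367} (2015), 6487--6537.

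\bibitem{FK} J. Franks and B. Kra, \emph{Polygonal $\Z^2$-subshifts}, Proc. Lond. Math. Soc. \textbf{121} (2020).

\bibitem{FW} H. Furstenberg and B. Weiss, \emph{Topological dynamics and combinatorial number theory}, J. Analyse Math. \textbf{34} (1978), 61--85.

\bibitem{HJ} A. W. Hales and R. I. Jewett, \emph{Regularity and positional games}, Trans. Amer. Math. Soc. \textbf{106} (1963), 222--229.

\bibitem{KM} J. Kari and E. Moutot, \emph{Decidability and periodicity of low complexity tilings}, STACS 2020, LIPIcs \textbf{154}, Article 14.

\bibitem{KS} J. Kari and M. Szabados, \emph{An algebraic geometric approach to Nivat's conjecture}, Inform. and Comput. \textbf{271} (2020), 104481.

\bibitem{Nivat} M. Nivat, Invited talk at ICALP, Bologna, 1997.

\bibitem{Sz} M. Szabados, \emph{An algebraic approach to Nivat's conjecture}, Ph.D. thesis, University of Turku, 2018.

\end{thebibliography}

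\end{document}
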